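\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Positive solutions with competing logarithmic interactions]{Infinitely many positive solutions for the planar Schr\"odinger equation with competing logarithmic self-interactions}
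\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35J61, 35B06, 35B09}
\keywords{logarithmic Choquard equation; competing nonlocal terms; Berestycki--Lions conditions; symmetry breaking}

\begin{document}

\begin{abstract}
We consider the equation
\[
-\Delta u+\big(\log|\cdot|*G(u)\big)g(u)=\big(\log|\cdot|*F(u)\big)f(u)\qquad\text{in }\RD,
\]
with $f=F'$ and $g=G'$, under conditions of Berestycki--Lions type. We prove that, if $F>G$ at one point, there are infinitely many \emph{positive} solutions with finite energy. The equation is autonomous and contains no small parameter, yet every sufficiently large dihedral group is the exact symmetry group of a positive solution. If instead $|f|\le g$, then under mild regularity assumptions all positive solutions are radial. For $G(s)=s^p/\sqrt p$ and $F(s)=s^q/\sqrt q$, a positive solution exists if and only if $2\le p<q$, and then there are infinitely many.
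\end{abstract}

\maketitle

\section{Introduction}

Positive solutions of autonomous field equations are usually very rigid. For the local equation
\begin{equation}\label{local}
-\Delta w+g(w)=f(w),
\end{equation}
Berestycki and Lions \cite{BL} and, in the plane, Berestycki, Gallou\"et and Kavian \cite{BGK} showed that, under natural growth conditions, a positive solution exists as soon as the primitives of $f$ and $g$ satisfy $F>G$ at one point. Under mild regularity assumptions, all positive decaying solutions are radial \cite{GNN}.

The Choquard equation $-\Delta u+u=(I_\alpha*u^p)u^{p-1}$, where $I_\alpha$ is a Riesz kernel, behaves in the same way (see \cite{MVS} for a survey). Its positive solutions are radial \cite{MZ,FLZ,XZZ}, and for $p\ge2$ there is only one up to translations \cite{FLZ}. In dimension two the Newton kernel is logarithmic, and Cingolani and Weth \cite{CW} proved that the positive solution of
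\[
-\Delta u+u+(\log|\cdot|*u^2)u=0\qquad\text{in }\RD
\]
is radial and unique up to translations. Symmetry for other powers is proved in \cite{CDZ}.

To obtain a fully nonlocal version of \eqref{local}, d'Avenia, Mederski and Pomponio \cite{dMP} studied
\[
-\Delta u+\big(I_\beta*G(u)\big)g(u)=\big(I_\alpha*F(u)\big)f(u)\qquad\text{in }\R^N,\ N\ge3 .
\]
For $\alpha=\beta$ they assume again that $F>G$ at one point. They find a radial solution and, in some dimensions, a nonradial sign-changing one. The planar counterpart was introduced by Azzollini, d'Avenia and Pomponio \cite{ADP}, for pure powers:
\begin{equation}\label{eqp}\tag{$\mathcal P_{p,q}$}
-\Delta u+(\log|\cdot|*|u|^p)|u|^{p-2}u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\text{in }\RD .
\end{equation}
They obtain infinitely many radial solutions for $p=2$ and $8/3<q<4$, and more generally for $p>1$ and $2p^2/(p+1)<q<2p$, and they ask about the other exponents. Their method relies on the decay of radial functions and gives no information on the sign of the solutions.

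Here we treat the general planar problem
\begin{equation}\label{eq}\tag{$\mathcal P$}
-\Delta u+\big(\log|\cdot|*G(u)\big)g(u)=\big(\log|\cdot|*F(u)\big)f(u)\qquad\text{in }\RD .
\end{equation}
We show that the Berestycki--Lions condition still yields positive solutions, but that both symmetry and uniqueness fail. Let $f,g\in C([0,\infty))$, $F(s)=\int_0^sf$ and $G(s)=\int_0^sg$. Our assumptions are:
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} $F,G\ge0$ and, for some $p\ge2$,
\[
\liminf_{s\to0^+}\frac{g(s)-|f(s)|}{s^{p-1}}>0,\qquad \limsup_{s\to0^+}\frac{g(s)}{s^{p-1}}<\infty ;
\]
\item\label{H2} $\limsup_{s\to\infty}\,(f(s)-g(s))e^{-\alpha s^2}\le0$ for every $\alpha>0$;
\item\label{H3} $F(s_1)>G(s_1)$ for some $s_1>0$.
\end{enumerate}
They cover both the positive mass case $p=2$ and the zero mass case $p>2$.

By a \emph{positive solution} we mean a function $u>0$ which belongs to $W^{2,r}_{\rm loc}(\RD)$ for all $r<\infty$, tends to $0$ at infinity, has finite energy in the sense that
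\[
\int_\RD\Big(|\n u|^2+\log(2+|x|)\big(F(u)+G(u)\big)\Big)dx<\infty,
\]
and satisfies \eqref{eq} almost everywhere. It is classical if $f$ and $g$ are locally H\"older continuous. Its energy is
\[
I(u)=\int_\RD|\n u|^2dx+\iint_{\RD\times\RD}\log|x-y|\,\big[G(u(x))G(u(y))-F(u(x))F(u(y))\big]\,dx\,dy .
\]
We also set
\[
T_*=\inf\Big\{\|\n w\|_2^2:\ w\in L^p(\RD)\cap L^\infty(\RD),\ w\ge0,\ w\ne0,\ \int_\RD F(w)\ge\int_\RD G(w)\Big\}.
\]
This number is positive and attained. The radial minimizers which solve \eqref{local} are called \emph{ground states}. We identify $\RD$ with $\mathbb C$, and $D_k$ is the group generated by $x\mapsto\bar x$ and $x\mapsto e^{2\pi i/k}x$.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3}. For every sufficiently large integer $k$, problem \eqref{eq} has a positive solution $u_k$ whose group of Euclidean symmetries is exactly $D_k$, and
\[
I(u_k)=k\big(T_*+o(1)\big)\qquad\text{as }k\to\infty .
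\]
Moreover, with $\ell_k=(k\log k)^{-1/4}$, there are radii $r_k$ with $r_k/(k\ell_k)\to\infty$ such that, up to subsequences, $u_k(r_k+\ell_k\,\cdot)$ converges in $C^1_{\rm loc}(\RD)$ to a dilation of a ground state. If $p=2$, then $r_k=k^{3/4+o(1)}$.
\end{theorem}

Thus $u_k$ is a necklace of $k$ narrow bumps on a large circle. No uniqueness or nondegeneracy of the ground states is assumed. The next result shows that \eqref{H3} cannot be dropped.

\begin{theorem}\label{sym}
Assume \eqref{H1}, that $f,g$ are locally Lipschitz on $[0,\infty)$, and that $g\pm f$ are nondecreasing near $0$.
\begin{enumerate}[label=(\roman*)]
\item If $|f|\le g$, every positive solution of \eqref{eq} is radial about some point.
\item Suppose that \eqref{H2} holds, $g>0$ on $(0,\infty)$, $G$ is unbounded and $f/g$ is nondecreasing. Then \eqref{eq} has a nonradial positive solution if and only if \eqref{H3} holds.
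\end{enumerate}
\end{theorem}

In the class described in (ii), the Berestycki--Lions condition is therefore the exact threshold for symmetry breaking. For instance, let $g(s)=s$ and $f(s)=\vartheta s^2/(1+s)$. All positive solutions are radial if $0\le\vartheta\le1$, and there are infinitely many nonradial ones if $\vartheta>1$. For powers, the existence question has a complete answer.

\begin{corollary}\label{powers}
Let $p,q>1$. Problem \eqref{eqp} has a positive solution if and only if $2\le p<q$. In that case it has infinitely many positive classical solutions, with diverging energies.
\end{corollary}

In particular, every $q>2$ is covered for the main equation of \cite{ADP}. We do not know whether Theorem \ref{main} holds for small $k$, or whether $|f|\le g$ can be weakened to $F\le G$ in Theorem \ref{sym}(i).

We now describe the mechanism. Place $k$ bumps on a circle of radius $r\gg1$. Near each bump both convolutions are large and almost constant, so the bump is a rescaled solution $w$ of \eqref{local}. In the plane the Pohozaev identity gives $\int F(w)=\int G(w)$, and hence the two long-range forces cancel at leading order. What remains of the long-range energy is a positive multiple of
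\[
\frac1{\log r}\iint\log|x-y|\,\big[G(w(x))G(w(y))-F(w(x))F(w(y))\big]\,dx\,dy .
\]
The main observation is that this double integral is positive for every ground state, whatever $F$ and $G$ are. So the necklace tends to expand. It is held together by the attraction between the tails of neighbouring bumps, which is present because they have the same sign.

The idea of using the number of vertices of a polygon as the large parameter is due to Wei and Yan \cite{WY}. There, as in \cite{HJX} for the Schr\"odinger--Newton equation, the bumps are kept in place by an external potential. Positive polygonal solutions of an autonomous system with a small parameter appear in \cite{dPKW}. A Lyapunov--Schmidt reduction is not available under our assumptions. We use instead a deformation near the set of ground states, in the spirit of Byeon--Jeanjean \cite{BJ} and Byeon--Tanaka \cite{BT}. The repulsion is much smaller than the errors in our energy estimates, and we detect it by combining two Pohozaev identities on a sector.

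Section \ref{s2} deals with the ground states and sets up the problem on a sector. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{sym} and Corollary \ref{powers} in Section \ref{s4}. We write $B_r(x)$ for open balls and $B_r=B_r(0)$. The positive constants $c,C$ do not depend on $k$, and $o(1)$ refers to $k\to\infty$.

\section{Functional framework and preliminary results}\label{s2}

Put $H=G-F$ and $K=G+F$. Then \eqref{eq} becomes
\begin{equation}\label{HK}
-2\Delta u+\big(\log|\cdot|*K(u)\big)H'(u)+\big(\log|\cdot|*H(u)\big)K'(u)=0 .
\end{equation}
We write
\[
\cH(u)=\int_\RD H(u),\qquad\cK(u)=\int_\RD K(u),\qquad\cB(u)=\iint\log|x-y|\,H(u(x))K(u(y))\,dx\,dy,
\]
so that $I(u)=\|\n u\|_2^2+\cB(u)$. By \eqref{H1}, $K\ge0$ and there are $s_0,c_0\in(0,1)$ such that
\begin{equation}\label{small}
c_0s^{p-1}\le H'(s),\,K'(s)\le c_0^{-1}s^{p-1}\qquad\text{for }0\le s\le s_0 .
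\end{equation}
Let $\theta=2/(p-2)$ if $p>2$, and let $\theta>2$ be arbitrary if $p=2$. Set $\gamma=p\theta-2>0$. All our decay estimates come from the classical Keller--Osserman bound.

\begin{lemma}\label{KO}
If $0\le v\le1$ and $\Delta v\ge cv^{p-1}$ in $B_r(x)$, then $v(x)\le Cr^{-\theta}$, with $C=C(c,\theta)$.
\end{lemma}

\begin{proof}
We have $\Delta v\ge cv^{1+2/\theta}$. For $C$ large, $\Phi(y)=Cr^\theta(r^2-|y-x|^2)^{-\theta}$ satisfies $\Delta\Phi\le c\Phi^{1+2/\theta}$ and blows up on $\partial B_r(x)$. Hence $v\le\Phi$.
\end{proof}

Until the end of Section \ref{s3} we assume \eqref{H1}--\eqref{H3}. Given $A>s_1$, we redefine $H'$ and $K'$ on $[A,\infty)$ as the constants $H'(A)$ and $K'(A)$, and we put $H(s)=K(s)=|s|^p$ for $s<0$. Then $|H'(s)|+|K'(s)|\le C|s|^{p-1}$ on $\R$. On the space $E=\{v\in L^p(\RD):\n v\in L^2(\RD)\}$ we have the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
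\|v\|_r^r\le C\|\n v\|_2^{r-p}\|v\|_p^p,\qquad p\le r<\infty .
\end{equation}
Define $T_A=\inf\{\|\n v\|_2^2: v\in E\setminus\{0\},\ \cH(v)\le0\}$. Apart from the sign of $\cB$, the next result is essentially known \cite{BGK,BJM}. We give a proof which includes the zero mass case.

\begin{proposition}\label{gs}
There is $A_0\ge s_1$ such that, for $A>A_0$, we have $T_A=T_*>0$, and the minimizers for $T_A$ are the translations and dilations of the ground states. The set $\cW$ of ground states is nonempty and compact in $E$. Every $w\in\cW$ is positive and radially nonincreasing, and, with $C$ independent of $w$,
\[
s_0<w(0)\le A_0,\qquad w(x)\le C(1+|x|)^{-\theta},\qquad\cH(w)=0,\qquad\cK(w)>0,\qquad\cB(w)>0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} By \eqref{H3}, some compactly supported function with values in $[0,s_1]$ is admissible. So $T_A$ is bounded independently of $A$. If $v$ is admissible, so is $v^+$. By symmetrization and dilation, we can take a minimizing sequence of nonnegative, radially nonincreasing functions with $\|v_n\|_p=1$. Then $v_n\le s_0$ outside a fixed ball $B$, and
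\[
0\ge\cH(v_n)\ge \frac{c_0}p-C\int_Bv_n^p .
\]
Thus a weak limit is nonzero, and by Fatou's lemma it is a minimizer.

Let $v$ be any minimizer. Comparison with $v^+$ and with multiples of $v$ gives $v\ge0$ and $\cH(v)=0$. Since $H'(v)\not\equiv0$ by \eqref{small}, we have $-\Delta v+\mu H'(v)=0$ for some $\mu\ge0$. As $v$ is not harmonic, $\mu>0$. By elliptic estimates and the strong maximum principle, $v$ is $C^1$, positive, and tends to $0$ at infinity.

\emph{Step 2: symmetry.} We use the reflection argument of Mari\c s, as in \cite{BJM}. Call a line \emph{balanced} if $H(v)$ has zero integral on each side of it. There is such a line in every direction, because $H(v)>0$ near infinity. The even reflections of the two halves of $v$ across a balanced line are both minimizers, hence $C^1$. So the normal derivative of $v$ vanishes on that line. In particular, a minimizer which is even about a point is radial about it.

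Now let $v_\pm$ be the reflections of $v$ across a balanced line $L$. Reflect $v_+$ across one of its balanced lines $L'\perp L$. The two resulting minimizers are radial about $L\cap L'$ and agree on $L'$. Thus $v_+$ is radial about a point of $L$, and so is $v_-$. The two centres coincide, since $v|_L$ is even about both and tends to $0$. Therefore $v$ is a translated dilation of a radial minimizer $w$ with $-\Delta w+H'(w)=0$.

\emph{Step 3: the radial equation.} The function $e(r)=\frac12w'(r)^2-H(w(r))$ satisfies $e'=-w'^2/r$. It tends to $0$ at infinity, since it is monotone and $\liminf|w'|=0$. So $e>0$, and in particular $w(0)>s_0$. From $(r^2e)'=-2rH(w)$ we get
\begin{equation}\label{flux}
\int_{B_r}H(w)\,dx=-\pi r^2e(r)<0\qquad\text{for all }r>0 .
\end{equation}
If $w$ were not nonincreasing, there would be $r'<r''$ with $w'(r')=0$, $w(r')=w(r'')$ and $w$ nonconstant in between. This gives $e(r'')\ge e(r')$, which is impossible.

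\emph{Step 4: uniform bounds.} Let $w(r_0)=s_0$. Since $e>0$,
\[
T_A\ge2\pi r_0\int_{r_0}^\infty w'^2\,dr\ge2\pi r_0\int_0^{s_0}\sqrt{2H(s)}\,ds ,
\]
so $r_0\le C$ independently of $A$ and $w$. Let $M=1+\max_{[0,w(0)]}(f-g)$. The equation gives $|w'(r)|\le Mr/2$, so $w(M^{-1/2})\ge w(0)-1$. If $w(0)>2$, the Cauchy--Schwarz inequality yields
\[
(w(0)-2)^2\le\frac{T_A}{2\pi}\log\big(r_0M^{1/2}\big).
\]
By \eqref{H2}, $(\log M)/w(0)^2\to0$ as $w(0)\to\infty$. Hence $w(0)\le A_0$, with $A_0$ independent of $A$. It follows that $T_A$ does not depend on $A>A_0$ and equals $T_*$. Lemma \ref{KO} gives the uniform decay. Thus a sequence in $\cW$ has a subsequence converging in $C^1_{\rm loc}\cap L^p$ to a nonzero solution with $\cH=0$. By minimality, the gradients converge in $L^2$.

\emph{Step 5: the sign of $\cB$.} The potential $V=\log|\cdot|*H(w)$ is radial. By Newton's theorem, $V'(r)=r^{-1}\int_{B_r}H(w)$, and $V(r)\to0$ at infinity because $\cH(w)=0$. So $V>0$ by \eqref{flux}. Since $K(w)\ge0$ and $K(w)\not\equiv0$, we get $\cK(w)>0$ and $\cB(w)=\int VK(w)>0$.
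\end{proof}

We fix $A=A_0+1$, $\kappa=\frac12\min\{1,\gamma\}$, and an integer $m$ with $(m-2)\kappa\ge2$. For large $k$ we put
\begin{gather*}
\e=\frac1{k\log k},\qquad\ell=\e^{1/4},\qquad\omega=e^{2\pi i/k},\qquad R^-=k\sqrt{\log\log k},\qquad R^+=k^{m-1},\\
S=\Big\{|\arg x|<\frac\pi k\Big\},\qquad\Omega=\{k<|x|<k^m\},\qquad a(x)=\max\Big\{1,\frac{\log|x|}{m\log k}\Big\}.
\end{gather*}
A number $R\in[R^-,R^+]$ is also regarded as a point of $S$. Its distance from $\partial S$ is $d=R\sin(\pi/k)$, which tends to infinity. So $B_r(R)\subset S\cap\Omega$ for fixed $r$ and large $k$. Note that $a=1$ in $\Omega$ and that $a(x)\le1+\log(1+|x-R|)$.

Let $E_k$ be the reflexive Banach space of the functions on $S$ which are even in $x_2$ and have finite norm
\[
\|v\|=\Big(\int_S|\n v|^2\Big)^{1/2}+\Big(\int_Sa|v|^p\Big)^{1/p}.
\]
The dual norm is also denoted by $\|\cdot\|$. We identify $v\in E_k$ with its $D_k$-invariant extension, which lies in $E$. For a $D_k$-invariant function $\rho$ we define
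\[
\cL\rho(x)=\e\int_\RD\log(\ell|x-y|)\rho(y)\,dy=\e\int_S\Gamma(x,y)\rho(y)\,dy,
\]
where
\[
\Gamma(x,y)=\sum_{j=0}^{k-1}\log(\ell|x-\omega^jy|)=k\log\ell+\log|x^k-y^k| .
\]

The sector is thin near its vertex, and the weight $a$ is unbounded. For these reasons we modify $H$ outside $\Omega$, following del Pino and Felmer \cite{dPF}. Let $\hat H(x,s)=H(s)$ if $x\in\Omega$ or $s\le s_0$, and let $\partial_s\hat H(x,s)=H'(s_0)(s/s_0)^{p-1}$ otherwise. For $v\in E_k$ put
\[
U_v=\cL[K(v)],\qquad V_v=\cL[\hat H(\cdot,v)],\qquad N_v(x,s)=U_v(x)\,\partial_s\hat H(x,s)+V_v(x)K'(s),
\]
and
\[
\cN(v)=\int_SU_v\,\hat H(x,v),\qquad J(v)=\int_S|\n v|^2+\cN(v).
\]
Finally, for $R\in[R^-,R^+]$, let
\[
\Lambda_R(x)=\frac{\log(\ell\max\{|x|,R\})}{\log k},\qquad\lambda_R=\Lambda_R(R).
\]
Then $a/2\le\Lambda_R\le ma$, and in particular $\lambda_R\in[\frac12,m]$.

\begin{lemma}\label{kernel}
The functional $J$ is of class $C^1$ on $E_k$, and
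\[
J'(v)\varphi=\int_S\big(2\n v\cdot\n\varphi+N_v(x,v)\varphi\big).
\]
For fixed $r>0$,
\begin{equation}\label{mean}
\Big|U_v-\Lambda_R\int_{B_r(R)}K(v)\Big|+\Big|V_v-\Lambda_R\int_{B_r(R)}H(v)\Big|\le Ca\int_{S\setminus B_r(R)}a|v|^p+o(1),
\end{equation}
uniformly in $x$, in $R\in[R^-,R^+]$ and for bounded $\|v\|$. The constant $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
If $|x-y|\ge k^{-p}$, then $|\log(\ell|x-y|)|\le Ca(x)a(y)\log k$. Using the Cauchy--Schwarz inequality on the remaining region, we get
\begin{equation}\label{Lbound}
|\cL\rho|\le Ca\int_Sa|\rho|+Ck^{-p}\|\rho\|_{L^2(\RD)} .
\end{equation}
By \eqref{GN}, the maps $v\mapsto\hat H(\cdot,v)$ and $v\mapsto K(v)$ are $C^1$ from $E_k$ to $L^1(S,a\,dx)\cap L^2(S)$. This proves the first claim.

If $\|v\|\le C$, then $\||v|^p\|_{L^2(\RD)}\le Ck^{(p+2)/4}$ by \eqref{GN}. So \eqref{Lbound} bounds the contribution of $S\setminus B_r(R)$ to $U_v$ and $V_v$ by the right side of \eqref{mean}.

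Now let $x\in S$ and $y\in B_r(R)$. Let $\xi$ be whichever of $x/y$ and $y/x$ has modulus at most $1$. Then
\[
\Gamma(x,y)=k\log(\ell\max\{|x|,|y|\})+\log|1-\xi^k| .
\]
For large $k$ we have $|\arg\xi|\le3\pi/(2k)$, and so
\[
2\ge|1-\xi^k|\ge c|1-\xi|\ge \frac cR\min\{1,|x-y|\} .
\]
Since also $kr/R\to0$, we find
\[
|\e\Gamma(x,y)-\Lambda_R(x)|\le\frac Ck+\e\log^+\frac1{|x-y|}.
\]
As $H(v)$ and $K(v)$ are bounded in $L^2(B_r(R))$, \eqref{mean} follows.
\end{proof}

The possible profiles of a bump form the set
\[
\cZ=\{w(\cdot/t):\ w\in\cW,\ 1/m\le t^4\cK(w)\le8\},
\]
which is compact in $E$. Every $z\in\cZ$ satisfies $z^p\le C(1+|x|)^{-2-\gamma}$, $\cH(z)=0$, $\cK(z)\ge c$ and $\cB(z)=t^4\cB(w)>0$. Let
\[
\cZ_k=\{z(\cdot-R)|_S:\ z\in\cZ,\ R\in[R^-,R^+]\},\qquad\cU_k=\{v\in E_k:\dist(v,\cZ_k)\le\delta\}.
\]
The set $\cZ_k$ is compact in $E_k$. If $\|v-z(\cdot-R)\|\le\delta$ with $z$ and $R$ as above, we call $R$ a \emph{centre} of $v$.

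\begin{lemma}\label{coer}
If $\delta$ is small, there are $c_1,r_1>0$ such that the following holds for large $k$ and all $v\in\cU_k$ with centre $R$. We have $c_1a\le U_v\le Ca$, $|V_v|\le Ca$, and
\begin{equation}\label{sign}
sN_v(x,s)\ge c_1a(x)|s|^p\qquad\text{if }s\le s_0\text{ or }x\notin\Omega .
\end{equation}
Moreover, let $r\ge r_1$, and let $0\le\psi\le1$ vanish in $B_r(R)$ and equal $1$ in $S\setminus B_{2r}(R)$. Then, with $\mathcal A_r=S\cap B_{2r}(R)\setminus B_{r/2}(R)$,
\begin{equation}\label{tail}
\int_S\psi\,vN_v(x,v)\ge\frac{c_1}2\int_S\psi a|v|^p-C\int_{\mathcal A_r}|v|^p,\qquad
\int_S\psi\,U_v\hat H(x,v)\ge-C\int_{\mathcal A_r}|v|^p .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c,c_1,C$ do not depend on $\delta$. Choose $r_1\ge4$ so large that, for all $z\in\cZ$,
\[
\Big(\int_{|x|>r_1/2}|\n z|^2\Big)^{1/2}+\Big(\int_{|x|>r_1/2}\big(1+\log(1+|x|)\big)z^p\Big)^{1/p}\le\delta .
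\]
Then the norm of $v$ on $S\setminus B_{r_1/2}(R)$ is at most $2\delta$. By \eqref{mean}, for large $k$,
\[
|U_v-\Lambda_R\cK(z)|+|V_v|\le C\delta a .
\]
For small $\delta$, this and \eqref{small} give the bounds on $U_v,V_v$ and \eqref{sign}. They also show that both $sN_v(x,s)$ and $U_v\hat H(x,s)$ are bounded below by
\[
c_1a|s|^p-C\one_\Omega|s|^{p+2}\qquad\text{for all }x,s .
\]
On a unit square $Q$ we have
\[
\int_Q|v|^{p+2}\le C\big(\|\n v\|_{L^2(Q)}+\|v\|_{L^p(Q)}\big)^2\int_Q|v|^p .
\]
A unit square meeting $S\cap\Omega$ lies in the closure of $\bar\omega S\cup S\cup\omega S$. Summing over the squares of a grid which meet $S\cap\Omega\setminus B_r(R)$, we obtain
\[
\int_{S\cap\Omega\setminus B_r(R)}|v|^{p+2}\le C\delta^2\int_{S\setminus B_{r/2}(R)}|v|^p\le C\delta^2\Big(\int_S\psi a|v|^p+\int_{\mathcal A_r}|v|^p\Big).
\]
This gives \eqref{tail} for small $\delta$.
\end{proof}

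We locate the bump by a barycentre of the kind used in \cite{BW,BT}. Take a radial $\chi\in C_0^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$. Put $b=\frac13\min_{z\in\cZ}(\chi*z)(0)>0$, $h(s)=((s-b)^+)^2$, and
\[
\beta(v)=\frac{\int_k^\infty y\,h(\chi*v(y))\,dy}{\int_k^\infty h(\chi*v(y))\,dy},
\]
where $y$ runs over the real axis. For $y\ge k$ we have $B_1(y)\subset S$, so
\[
|\chi*v(y)-\chi*z(y-R)|\le C\|v-z(\cdot-R)\| .
\]
We now fix $\delta$ so small that Lemma \ref{coer} holds and that the right side is at most $b/2$ whenever $\|v-z(\cdot-R)\|<2\delta$. Then the integrands are supported at bounded distance from $R$, and the denominator is bounded below. Hence $\beta$ is $C^1$ near $\cU_k$, $|\beta(v)-R|\le C$, and
\[
\beta'(v)\varphi=\int_S\zeta_v\varphi,\qquad
\zeta_v(x)=\frac{\int_k^\infty(y-\beta(v))\,h'(\chi*v(y))\,\chi(x-y)\,dy}{\int_k^\infty h(\chi*v(y))\,dy}.
\]
The functions $\zeta_v$ are even in $x_2$ and uniformly bounded in $C^1$. After enlarging $r_1$, they are supported in $B_{r_1}(R)$. An integration by parts in $y$ gives
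\begin{equation}\label{zeta}
\int_S\zeta_v\,\partial_1v=-1 .
\end{equation}
In particular $\int_S\zeta_v^2\ge c$. Since $\|J'(v)\|\le C$ on $\cU_k$, testing with $\zeta_v$ gives
\begin{equation}\label{nu}
|\nu|\le C\big(1+\|J'(v)-\nu\beta'(v)\|\big)\qquad\text{for }v\in\cU_k,\ \nu\in\R .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s3}

We begin with the geometry of $J$. The path used below is modelled on that of Jeanjean and Tanaka \cite{JT}.

\begin{proposition}\label{geo}
There are $\mu_0>0$ and, for large $k$, continuous maps $\Xi_k:[0,1]\times[R^-,R^+]\to E_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\dist(\Xi_k,\cZ_k)\le\delta/4$, $\beta(\Xi_k(\cdot,R))=R$, and $b_k:=\max J\circ\Xi_k\to T_*$;
\item $\cN(\Xi_k(0,R))>0>\cN(\Xi_k(1,R))$, and $J\le T_*-2\mu_0$ at these points.
\end{enumerate}
Moreover,
\begin{equation}\label{lower}
\liminf_{k\to\infty}\ \inf\{J(v):v\in\cU_k,\ \cN(v)=0\}\ge T_* .
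\end{equation}
\end{proposition}

\begin{proof}
Fix $w\in\cW$. For $s$ close to $1$ and $t\in[\frac12,2]$ consider
\[
v=s\,w\Big(\frac{\cdot-R}\varrho\Big)\Big|_S,\qquad\varrho^4=\frac{2t}{\lambda_R\cK(w)} .
\]
Then $\dist(v,\cZ_k)\le C|s-1|$ and, by symmetry, $\beta(v)=R$. By \eqref{mean} and the decay of $w$, we have uniformly in $s,t,R$
\[
\cN(v)\to2t\,\frac{\cH(sw)\cK(sw)}{\cK(w)},\qquad
J(v)\to\Psi(s,t):=s^2T_*+2t\,\frac{\cH(sw)\cK(sw)}{\cK(w)} .
\]
Since $\cH(w)=0$ and $\int H'(w)w=-T_*$, we have $\Psi(1,t)=T_*$ and $\partial_s\Psi(1,t)=2T_*(1-t)$. Let $(s,t)$ run along the polygonal path with vertices
\[
(1-\eta,\tfrac12),\quad(1,\tfrac12),\quad(1,2),\quad(1+\eta,2).
\]
For small $\eta>0$, this gives (i) and (ii).

To prove \eqref{lower}, let $v_k\in\cU_k$ have centre $R_k$ and $\cN(v_k)=0$. Along a subsequence, $v_k(\cdot+R_k)\to z\in E$ weakly in $H^1_{\rm loc}$. We have $z\ne0$ because $\chi*v_k(R_k)\ge2b$. At bounded distance from $R_k$,
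\[
|\n U_{v_k}(x)|\le\e\int_\RD\frac{|K(v_k(y))|}{|x-y|}\,dy\le C\e k\to0 .
\]
So we may assume that $U_{v_k}(\cdot+R_k)$ converges locally uniformly to a constant $U_\infty\ge c_1$. Apply \eqref{tail} with $\psi=\one_{S\setminus B_r(R_k)}$ and let $k\to\infty$:
\[
0\ge U_\infty\int_{B_r}H(z)-C\int_{B_{2r}\setminus B_{r/2}}|z|^p .
\]
Letting $r\to\infty$ gives $\cH(z)\le0$. Hence
\[
\liminf J(v_k)=\liminf\int_S|\n v_k|^2\ge\|\n z\|_2^2\ge T_* .\qedhere
\]
\end{proof}

We shall find a critical point in the closed bounded set
\[
\cM_k=\{v\in\cU_k:\ R^-\le\beta(v)\le R^+,\ J(v)\le b_k\}.
\]
We need two compactness results, one for fixed $k$ and one for $k\to\infty$. Both use the following consequence of H\"older's inequality. If $|\n\psi|\le1/r$ and $\n\psi$ is supported in a ball of radius $2r$, then
\begin{equation}\label{cut}
\|v\n\psi\|_{L^2(S)}\le Cr^{-2/p}\|v\|_{L^p(S)} .
\end{equation}

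\begin{lemma}\label{PS}
Let $k$ be large and fixed. If $v_n\in\cM_k$, $\nu_n\in\R$ and $\|J'(v_n)-\nu_n\beta'(v_n)\|\to0$, then $\{(v_n,\nu_n)\}$ has a convergent subsequence.
\end{lemma}

\begin{proof}
By \eqref{nu} we may assume that $\nu_n$ converges and that $v_n\rightharpoonup v$. For $r\ge k^m$ take a radial cutoff $\psi$ which vanishes in $B_r$ and equals $1$ outside $B_{2r}$. Testing with $\psi v_n$ and using \eqref{sign} and \eqref{cut}, we get
\[
\limsup_n\int_{S\setminus B_{2r}}a|v_n|^p\le Cr^{-2/p}.
\]
Hence $v_n\to v$ in $L^p(S,a\,dx)$. Since $|N_{v_n}(x,v_n)|\le Ca|v_n|^{p-1}$, testing with $v_n-v$ gives $\int_S\n v_n\cdot\n(v_n-v)\to0$.
\end{proof}

\begin{proposition}\label{limit}
Let $v_k\in\cM_k$ and $\nu_k\in\R$ satisfy $\|J'(v_k)-\nu_k\beta'(v_k)\|\to0$ along a sequence $k\to\infty$. Then, along a subsequence, $\nu_k\to0$ and $\|v_k-z(\cdot-\beta(v_k))\|\to0$ for some $z\in\cZ$.
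\end{proposition}

\begin{proof}
Let $R_k$ be a centre of $v_k$. Along a subsequence, $\nu_k\to\nu$, $\lambda_{R_k}\to\lambda\in[\frac12,m]$, $\zeta_{v_k}(\cdot+R_k)\to\zeta$ uniformly, and $v_k(\cdot+R_k)\to v\in E$ weakly in $H^1_{\rm loc}$.

Test with $\psi v_k$, where $\psi$ is a cutoff as in Lemma \ref{coer}, radial about $R_k$, with $|\n\psi|\le1/r$. By \eqref{tail} and \eqref{cut},
\[
\limsup_k\int_{S\setminus B_{2r}(R_k)}a|v_k|^p\le Cr^{-2/p}+C\int_{B_{2r}\setminus B_{r/2}}|v|^p,
\]
and the right side tends to $0$ as $r\to\infty$. By \eqref{mean}, it follows that
\[
U_{v_k}(\cdot+R_k)\to\lambda\cK(v),\qquad V_{v_k}(\cdot+R_k)\to\lambda\cH(v)
\]
locally uniformly, and that $\cN(v_k)\to\lambda\cH(v)\cK(v)$. In particular $\lambda\cK(v)\ge c_1$. Since $v$ and $\zeta$ are even in $x_2$, passing to the limit gives
\[
-2\Delta v+\lambda\cK(v)H'(v)+\lambda\cH(v)K'(v)=\nu\zeta\qquad\text{in }\RD .
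\]
Here $v\in W^{2,2}_{\rm loc}$ and $|\n v|^2,H(v),K(v)\in L^1$, so the usual Pohozaev computations apply. Multiplication by $\partial_1v$ gives $\nu\int\zeta\partial_1v=0$, and so $\nu=0$ by \eqref{zeta}. Multiplication by $x\cdot\n v$ then gives $\cH(v)\cK(v)=0$, that is, $\cH(v)=0$. Therefore
\[
T_*\le\|\n v\|_2^2\le\limsup_k\int_S|\n v_k|^2=\limsup_kJ(v_k)\le T_* .
\]
Thus $\|v_k-v(\cdot-R_k)\|\to0$ and $v$ is a minimizer. By Proposition \ref{gs}, $v=z(\cdot-x_0)$ with $z=w(\cdot/t)$, $w\in\cW$, and $x_0$ is real by evenness. Comparing the equations for $v$ and $w$ gives $t^4\lambda\cK(w)=2$, so $z\in\cZ$. Finally, $\beta(v_k)-R_k\to x_0$ by the definition of $\beta$.
\end{proof}

We now study exact solutions of
\begin{equation}\label{constr}
J'(v)=\nu\beta'(v),\qquad v\in\cM_k,\quad\nu\in\R .
\end{equation}
Averaging test functions over $D_k$, and extending $\zeta_v$ by symmetry, we see that
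\begin{equation}\label{pde}
-2\Delta v+N_v(x,v)=\nu\zeta_v\qquad\text{in }\RD .
\end{equation}
Hence $v\in W^{2,r}_{\rm loc}(\RD)$ for all $r<\infty$, and the normal derivative of $v$ vanishes on $\partial S$. We put
\[
R=\beta(v),\qquad d=R\sin\frac\pi k,\qquad P=|\n v|^2+U_vH(v)+V_vK(v),\qquad\tau=\int_{\partial S}P .
\]
The number $\tau$ plays the role of the tension of the necklace.

\begin{lemma}\label{point}
Consider solutions of \eqref{constr} along a sequence $k\to\infty$ for which the conclusion of Proposition \ref{limit} holds. Then $v(\cdot+R)\to z$ in $C^1_{\rm loc}$, and there is $r_2>0$ such that, for large $k$,
\begin{equation}\label{range}
0<v<A\ \text{ in }\RD,\qquad v\le s_0\ \text{ in }D:=\RD\setminus\textstyle\bigcup_jB_{r_2}(\omega^jR).
\end{equation}
Moreover,
\begin{gather}
v^p\le C(1+|x-R|)^{-2-\gamma},\qquad|P|\le C(1+|x-R|)^{-2-\gamma/2}\qquad\text{in }\overline S,\label{decay}\\
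ce^{-Cd}\le\tau d\le Cd^{-\gamma/2}.\label{tension}
\end{gather}
\end{lemma}

\begin{proof}
If $x\in\overline\Omega$, the ball $B_2(x)$ meets at most three rotated copies of $S$, and $|\Delta v|\le C(|v|^{p-1}+|\nu|)$ in it. Interior $W^{2,3}$ estimates and Proposition \ref{limit} give the $C^1_{\rm loc}$ convergence. They also give $|v|<s_0$ in $D\cap\Omega$, if first $r_2$ and then $k$ are large. We may assume that $\zeta_v=0$ in $D$.

In the balls $B_{r_2}(\omega^jR)$ we have $c\le v<A$. By \eqref{sign}, $vN_v(x,v)\ge c_1|v|^p$ in $D$. Testing with $\min\{v,0\}$ and with $(v-s_0)^+\one_D$ shows that $0\le v\le s_0$ in $D$. Consequently $|\Delta v|\le Cav$ in $\RD$, and $v>0$ by the strong maximum principle. This proves \eqref{range}.

In $D$ we have $\Delta v\ge\frac12c_1v^{p-1}$. For $x\in\overline S$, the nearest of the points $\omega^jR$ is $R$. So Lemma \ref{KO} gives $v(x)\le C(1+|x-R|)^{-\theta}$. For large $|x-R|$ we apply the interior estimate
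\[
|\n v(x)|\le C\Big(r^{-1}\sup_{B_r(x)}v+r\sup_{B_r(x)}|\Delta v|\Big),\qquad r=\tfrac12|x-R|^{(p-2)\theta/2}.
\]
Since $|\Delta v|\le Cav^{p-1}$ in $D$, it yields $|\n v(x)|\le C|x-R|^{-p\theta/2}\log|x-R|$. This proves \eqref{decay} and the upper bound in \eqref{tension}.

In $B_{3d}(R)$ we have $|\Delta v|\le Cv$. A chain of Harnack inequalities gives $v\ge ce^{-Cd}$ in $B_{2d}(R)$. Integrating \eqref{sign} in $s$ shows that $P\ge cv^p$ on $\partial S$, and the lower bound follows.
\end{proof}

By \eqref{range}, none of the modifications of $H$ and $K$ affects $v$. The next result is the core of the proof: short necklaces tend to contract, and long ones tend to expand.

\begin{proposition}\label{force}
Let $k$ be large and let $(v,\nu)$ solve \eqref{constr}. If $\beta(v)\le R^-+2$, then $\nu>0$. If $\beta(v)\ge R^+-2$, then $\nu<0$. When $p=2$ and $\sigma>0$ is fixed, for large $k$ we have $\nu<0$ as soon as $\beta(v)\ge k^{1+\sigma}$.
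\end{proposition}

\begin{proof}
It suffices to argue along a sequence as in Lemma \ref{point}, with $\lambda_R\to\lambda\in[\frac12,m]$. Write $H_x=H(v(x))$, $K_y=K(v(y))$ and
\[
X=\iint_{S\times S}H_xK_y\,dx\,dy .
\]
The number $X$ is bounded.

\emph{Step 1: two identities.} By \eqref{pde},
\begin{align*}
\operatorname{div}\big(Pe_1-2\,\partial_1v\,\n v\big)&=\nu\zeta_v\,\partial_1v+H(v)\,\partial_1U_v+K(v)\,\partial_1V_v,\\
\operatorname{div}\big(Px-2(x\cdot\n v)\n v\big)&=\nu\zeta_v\,x\cdot\n v+2U_vH(v)+2V_vK(v)\\
&\qquad+H(v)\,x\cdot\n U_v+K(v)\,x\cdot\n V_v .
\end{align*}
We integrate over $S$. By \eqref{decay}, all integrals converge absolutely and there is no contribution from infinity. On $\partial S$ the outer normal $\mathbf n$ satisfies $\mathbf n\cdot e_1=-\sin(\pi/k)$ and $\mathbf n\cdot x=\mathbf n\cdot\n v=0$.

For $1\le j\le k-1$ set
\[
Y_j=\frac{x-\omega^jy}{R(1-\omega^j)} .
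\]
Then
\[
R(\partial_{x_1}+\partial_{y_1})\Gamma=\operatorname{Re}\sum_{j=1}^{k-1}Y_j^{-1},\qquad(x\cdot\n_x+y\cdot\n_y)\Gamma=k .
\]
By \eqref{zeta}, $\int_S\zeta_v\,x\cdot\n v=-R+O(1)$. We obtain
\begin{align}
R\nu&=\tau d+\e\iint_{S\times S}H_xK_y\operatorname{Re}\sum_{j=1}^{k-1}Y_j^{-1},\label{P1}\\
(R+O(1))\,\nu&=4\cN(v)+\e kX.\label{P2}
\end{align}

\emph{Step 2: expansion.} Since $\prod_{j=1}^{k-1}|1-\omega^j|=k$,
\[
\Gamma(x,y)=k\log(\ell R)+\log\frac kR+\log|x-y|+\sum_{j=1}^{k-1}\log|Y_j| .
\]
By \eqref{decay} and dominated convergence, $\iint_{S\times S}\log|x-y|H_xK_y\to\cB(z)$. Put
\[
\cE=\sum_{j=1}^{k-1}\cE_j,\qquad\cE_j=\iint_{S\times S}|H_xK_y|\Big(|Y_j^{-1}-1|+\big|\log|Y_j|\big|\Big).
\]
Then \eqref{P1} and \eqref{P2} become
\begin{align}
R\nu&=\tau d+\frac{1+o(1)}{\log k}\,X+O(\e\cE),\label{Q1}\\
(1+o(1))R\nu&=(4\lambda+o(1))X+4\e\big(\cB(z)+o(1)\big)+O(\e\cE).\label{Q2}
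\end{align}

To estimate $\cE_j$, write $Y_j=1+Z/L_j$, where
\[
Z=(x-R)-\omega^j(y-R),\qquad L_j=R(1-\omega^j),\qquad|L_j|\ge2d .
\]
The convolution of $(1+|\cdot|)^{-2-\gamma}$ with itself is at most $C(1+|\cdot|)^{-2-\gamma}$. So \eqref{decay} gives
\[
\cE_j\le C\int_\RD(1+|Z|)^{-2-\gamma}\Big(\frac{|Z|}{|L_j+Z|}+\Big|\log\Big|1+\frac Z{L_j}\Big|\Big|\Big)dZ .
\]
By scaling, the region $|Z|\ge|L_j|/2$ contributes at most $C|L_j|^{-\gamma}$. In the remaining region the last factor is at most $C|Z/L_j|\le C|Z/L_j|^\kappa$. Hence
\begin{equation}\label{err}
\cE\le Ckd^{-\kappa}.
\end{equation}
If $\gamma>1$, the same computation gives
\begin{equation}\label{err2}
\cE\le C\sum_{j=1}^{k-1}|L_j|^{-1}\le C\,\frac{\log k}d .
\end{equation}

\emph{Step 3: the signs.} If $R\le R^-+2$, then $d\le4\sqrt{\log\log k}$. By \eqref{Q1}, \eqref{tension} and \eqref{err},
\[
R\nu\ge ce^{-C\sqrt{\log\log k}}-\frac C{\log k}>0 .
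\]
If $R\ge R^+-2$, then $d\ge k^{m-2}$, so $d^{-\kappa}\le k^{-2}$. By \eqref{tension} and \eqref{err},
\begin{equation}\label{negl}
\tau d+\e\cE=o\Big(\frac\e{\log k}\Big).
\end{equation}
Inserting \eqref{Q1} in \eqref{Q2} gives $X=-\e\big(\cB(z)/\lambda+o(1)\big)$. Going back to \eqref{Q1}, we conclude that
\[
R\nu=-\frac\e{\log k}\Big(\frac{\cB(z)}\lambda+o(1)\Big)<0 .
\]
Finally, let $p=2$. Then Lemma \ref{KO} holds for every $\theta>2$, so \eqref{decay} and \eqref{tension} hold with $\gamma$ arbitrarily large. By \eqref{err2}, the estimate \eqref{negl} holds whenever $R\ge k^{1+\sigma}$, and the same conclusion follows.
\end{proof}

Proposition \ref{force} provides a boundary condition, similar to Schechter's \cite{Sch}, under which a deformation argument can be carried out in $\cM_k$.

\begin{proof}[Proof of Theorem \ref{main}]
For $v\in\cM_k$ let
\[
\mathcal C(v)=\begin{cases}(-\infty,0]&\text{if }\beta(v)\le R^-+2,\\ [0,\infty)&\text{if }\beta(v)\ge R^+-2,\\ \{0\}&\text{otherwise,}\end{cases}
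\qquad
\mathfrak s(v)=\min_{\nu\in\mathcal C(v)}\|J'(v)-\nu\beta'(v)\| .
\]
By Proposition \ref{limit}, there is $\alpha>0$ such that, for all large $k$,
\[
\mathfrak s(v)\ge2\alpha\qquad\text{if }v\in\cM_k\text{ and }\dist(v,\cZ_k)\ge\delta/4 .
\]
Fix $0<\mu<\min\{\mu_0,\alpha\delta/12\}$. Take $k$ so large that $b_k<T_*+\mu$ and that the infimum in \eqref{lower} exceeds $T_*-\mu$.

\emph{Step 1: $\inf_{\cM_k}\mathfrak s=0$.} Suppose instead that $\mathfrak s\ge2\alpha_k>0$ on $\cM_k$. The unit ball of $E_k$ is weakly compact, so the minimax theorem gives
\[
-\mathfrak s(v)=\min\big\{J'(v)\varphi:\ \|\varphi\|\le1,\ \nu\beta'(v)\varphi\ge0\text{ for all }\nu\in\mathcal C(v)\big\}.
\]
Since $\beta'(v)\ne0$, we can perturb a minimizer to obtain $\varphi$ with $\|\varphi\|\le1$ and $J'(v)\varphi<-\mathfrak s(v)/2$, and such that $\nu\beta'(v)\varphi>0$ for all nonzero $\nu\in\mathcal C(v)$. A partition of unity then yields a locally Lipschitz vector field $\mathcal Y$, defined on a neighbourhood of $\cM_k$, such that:
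\begin{itemize}
\item $\|\mathcal Y\|\le1$ and $J'\mathcal Y\le-\alpha_k$;
\item $J'\mathcal Y\le-\alpha$ where $\dist(\cdot,\cZ_k)\ge\delta/4$;
\item $\beta'\mathcal Y\le0$ where $\beta\le R^-+2$, and $\beta'\mathcal Y\ge0$ where $\beta\ge R^+-2$.
\end{itemize}
Choose Lipschitz functions $\chi_1,\chi_2:\R\to[0,1]$ as follows. The first vanishes below $T_*-2\mu$ and equals $1$ above $T_*-\mu$. The second vanishes outside $(R^-,R^+)$ and equals $1$ on $[R^-+1,R^+-1]$. Consider the trajectories of
\[
\dot v=\chi_1(J(v))\,\chi_2(\beta(v))\,\mathcal Y(v)
\]
which start in the image of $\Xi_k$.

Along them $\beta$ stays in $[R^-,R^+]$, and $J$ is nonincreasing and drops by at most $3\mu$. To pass from distance $\delta/4$ to distance $\delta/2$ from $\cZ_k$, the value of $J$ would have to drop by at least $\alpha\delta/4>3\mu$. So the trajectories remain in $\cM_k$ and exist for all positive times.

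A trajectory which enters $\{\beta\le R^-+1\}$ or $\{\beta\ge R^+-1\}$ stays there. Hence, at time $2\mu/\alpha_k$, every trajectory satisfies
\begin{equation}\label{alt}
J\le T_*-\mu\qquad\text{or}\qquad\beta\notin(R^-+1,R^+-1).
\end{equation}
Indeed, otherwise both cutoffs would have been equal to $1$ all along, and $J$ would have dropped by at least $2\mu$.

The flow fixes the image under $\Xi_k$ of the boundary of $[0,1]\times[R^-,R^+]$. By Proposition \ref{geo} and the Poincar\'e--Miranda theorem, some trajectory satisfies $\cN=0$ and $\beta=(R^-+R^+)/2$ at time $2\mu/\alpha_k$. At that point $J>T_*-\mu$ by our choice of $k$. This contradicts \eqref{alt}.

\emph{Step 2: conclusion.} By Step 1 and Lemma \ref{PS}, there is a solution $(v_k,\nu_k)$ of \eqref{constr}. Since the graph of $\mathcal C$ is closed, $\nu_k\in\mathcal C(v_k)$. Proposition \ref{force} then forces $R^-+2<\beta(v_k)<R^+-2$, and so $\nu_k=0$.

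Set $u_k(x)=v_k(x/\ell)$ and $r_k=\ell\beta(v_k)$. By \eqref{pde} and Lemma \ref{point}, for large $k$ the function $u_k$ is a positive solution of \eqref{HK} with the original $H$ and $K$, that is, of \eqref{eq}. Moreover $I(u_k)=kJ(v_k)$, and $J(v_k)\to T_*$ by the proof of Proposition \ref{limit}. We have $r_k/(k\ell)\ge\sqrt{\log\log k}$, and the convergence of the profiles is part of Lemma \ref{point}. If $p=2$, Proposition \ref{force} gives $\beta(v_k)=k^{1+o(1)}$, that is, $r_k=k^{3/4+o(1)}$.

It remains to identify the symmetry group. An isometry preserving $v_k$ fixes the barycentre of $(v_k-s_0)^+$, which is the origin. If the group were larger than $D_k$, it would contain a rotation by an angle in $[\frac{2\pi}{3k},\frac\pi k]$. Such a rotation maps the point $\beta(v_k)$, where $v_k>s_0$, into $D$. This contradicts \eqref{range}.
\end{proof}

\section{The symmetric regime and the problem \texorpdfstring{\eqref{eqp}}{with powers}}\label{s4}

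We use the following elementary fact. If $\rho\ge0$ is bounded and $\int\log(2+|y|)\rho(y)\,dy<\infty$, then $\log|\cdot|*\rho$ is continuous and, by dominated convergence,
\begin{equation}\label{far}
\frac{(\log|\cdot|*\rho)(x)}{\log|x|}\to\int_\RD\rho\qquad\text{as }|x|\to\infty .
\end{equation}
The proof of symmetry uses moving planes, as in \cite{CW,CDZ} for a single convolution. The point is that the form \eqref{HK} of the equation is cooperative when $|f|\le g$.

\begin{proof}[Proof of Theorem \ref{sym}]
(i) Now $H$ and $K$ are not modified, and $H',K'\ge0$. We may assume that $H'$ and $K'$ are nondecreasing on $[0,s_0]$. Let $u$ be a positive solution, $U=\log|\cdot|*K(u)$ and $V=\log|\cdot|*H(u)$. By \eqref{far}, outside some ball $B$ we have $U,V\ge1$ and $u\le s_0$, and so $\Delta u\ge c_0u^{p-1}$. Since $(p-1)\theta>2$, Lemma \ref{KO} gives
\begin{equation}\label{fast}
|x|^4u(x)^{2p-2}\to0\qquad\text{as }|x|\to\infty .
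\end{equation}

For $\lambda\in\R$ let $\Sigma=\{x_1>\lambda\}$ and $t=x_1-\lambda$. Let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma$, and write $u_\lambda(x)=u(x^\lambda)$, and similarly $U_\lambda$ and $V_\lambda$. Put $\phi=(u-u_\lambda)^+$ in $\Sigma$. The kernel $\mathcal G(x,y)=\log(|x-y^\lambda|/|x-y|)$ is $2\pi$ times the Green function of $\Sigma$. For $x\in\Sigma$,
\[
(U_\lambda-U)(x)=\int_\Sigma\mathcal G(x,y)\big(K(u)-K(u_\lambda)\big)dy\le C\int_\Sigma\mathcal G(x,y)\,u^{p-1}\phi\,dy,
\]
and the same holds for $V$ and $H$. Moreover,
\begin{equation}\label{diff}
\begin{split}
-2\Delta(u-u_\lambda)={}&-U\big(H'(u)-H'(u_\lambda)\big)-V\big(K'(u)-K'(u_\lambda)\big)\\
&+(U_\lambda-U)H'(u_\lambda)+(V_\lambda-V)K'(u_\lambda).
\end{split}
\end{equation}
Where $\phi>0$, the first line of the right side is at most $C\one_B\phi$, and $0\le H'(u_\lambda),K'(u_\lambda)\le Cu^{p-1}$. Hardy's inequality and its dual form read
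\[
\int_\Sigma\frac{\phi^2}{t^2}\le4\int_\Sigma|\n\phi|^2,\qquad
\iint_{\Sigma\times\Sigma}\mathcal G(x,y)\rho(x)\rho(y)\le8\pi\int_\Sigma t^2\rho^2 .
\]
We test \eqref{diff} with $\phi$, using a cutoff as in \eqref{cut}. This gives, with $C$ independent of $\lambda$,
\begin{equation}\label{mp}
\int_\Sigma|\n\phi|^2\le\int_\Sigma W_\lambda\phi^2,\qquad W_\lambda=C\big(\one_B+t^2u^{2p-2}\big).
\end{equation}
For large $\lambda$ we have $t^2W_\lambda\le1/8$ in $\Sigma$ by \eqref{fast}, and so $\phi=0$.

Let $\lambda_0$ be the least number such that $\phi=0$ for all $\lambda\ge\lambda_0$. It is finite, because $u>0$ and $u\to0$ at infinity. For $\lambda=\lambda_0$ we have $U_\lambda\le U$ and $V_\lambda\le V$ in $\Sigma$. By \eqref{diff} and the strong maximum principle, either $u\equiv u_{\lambda_0}$ or $u<u_{\lambda_0}$ in $\Sigma$.

Suppose that the second case occurs. Choose $r$ such that $t^2W_\lambda\le1/8$ outside $B_r$ whenever $|\lambda-\lambda_0|\le1$. By the H\"older, Sobolev and Hardy inequalities,
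\[
\int_{\Sigma\cap B_r}W_\lambda\phi^2\le C\,|\{\phi>0\}\cap B_r|^{1/2}\int_\Sigma|\n\phi|^2 .
\]
The measure on the right tends to $0$ as $\lambda\to\lambda_0$. By \eqref{mp}, $\phi=0$ for $\lambda$ near $\lambda_0$, which contradicts the definition of $\lambda_0$.

Thus $u$ has a line of symmetry in every direction. All these lines contain the barycentre of $(u-\frac12\max u)^+$, so $u$ is radial about that point.

(ii) If \eqref{H3} holds, Theorem \ref{main} applies. Suppose that $F\le G$. Since $f/g$ is nondecreasing, \eqref{H1} gives $f\ge-g$. If $f>g$ at some point, then $f\ge(1+c)g$ from that point on. As $G$ is unbounded, this would give $F>G$ for large $s$. Hence $|f|\le g$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
For positive functions, \eqref{eqp} is \eqref{eq} with $G(s)=s^p/\sqrt p$ and $F(s)=s^q/\sqrt q$. If $2\le p<q$, then \eqref{H1}--\eqref{H3} hold and Theorem \ref{main} applies. Suppose that $u$ is a positive solution for some other pair of exponents.

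If $q\le p$, then $u$ is superharmonic outside a ball $B_r$. This is trivial for $q=p$ and follows from \eqref{far} for $q<p$. By the minimum principle, for every $\eta>0$ and $|x|\ge r$,
\[
u(x)\ge\min_{\partial B_r}u-\eta\log\frac{|x|}r .
\]
Letting $\eta\to0$ contradicts the fact that $u\to0$ at infinity.

If $p<\min\{2,q\}$, then \eqref{far} gives $\Delta u\ge u^{p-1}$ outside a ball. For small $c>0$, the function $\Phi(x)=c|x-x_0|^{2/(2-p)}$ satisfies $\Delta\Phi\le\Phi^{p-1}$. If $|x_0|$ is large, then $u\le\Phi$ on $\partial B_1(x_0)$, and hence in $B_1(x_0)$. So $u(x_0)=0$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} A. Azzollini, P. d'Avenia, A. Pomponio, \emph{Schr\"odinger equation in dimension two with competing logarithmic self-interaction}, Calc. Var. Partial Differential Equations 64 (2025), no.~4; arXiv:2404.03452.

\bibitem{BW} T. Bartsch, T. Weth, \emph{Three nodal solutions of singularly perturbed elliptic equations on domains without topology}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 259--281.

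\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 307--310.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Ration. Mech. Anal. 82 (1983), 313--345.

\bibitem{BJ} J. Byeon, L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c s, \emph{Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations 36 (2009), 481--492.

\bibitem{BT} J. Byeon, K. Tanaka, \emph{Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential}, J. Eur. Math. Soc. 15 (2013), 1859--1899.

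\bibitem{CDZ} D. Cao, W. Dai, Y. Zhang, \emph{Existence and symmetry of solutions to 2-D Schr\"odinger--Newton equations}, arXiv:2007.12907.

\bibitem{CW} S. Cingolani, T. Weth, \emph{On the planar Schr\"odinger--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 169--197.

\bibitem{dMP} P. d'Avenia, J. Mederski, A. Pomponio, \emph{Nonlinear scalar field equation with competing nonlocal terms}, Nonlinearity 34 (2021), 5687--5707.

\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{dPKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{Multi-bump ground states of the Gierer--Meinhardt system in $\R^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 53--85.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

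\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

\bibitem{HJX} Y. Hu, A. Jevnikar, W. Xie, \emph{Infinitely many solutions for Schr\"odinger--Newton equations}, arXiv:2106.04288.

\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A remark on least energy solutions in $\R^N$}, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{MZ} L. Ma, L. Zhao, \emph{Classification of positive solitary solutions of the nonlinear Choquard equation}, Arch. Ration. Mech. Anal. 195 (2010), 455--467.

\bibitem{MVS} V. Moroz, J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.

\bibitem{Sch} M. Schechter, \emph{A bounded mountain pass lemma without the (PS) condition and applications}, Trans. Amer. Math. Soc. 331 (1992), 681--703.

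\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\end{thebibliography}

\end{document}
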